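# Non-geometric facets of the scl norm ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calegari proved that each realization of a free group as the fundamental group of a surface gives a codimension one face of the scl norm ball, dual to a Fuchsian rotation quasimorphism. We extend this to a class of non-Fuchsian circle actions, obtaining infinitely many automorphism orbits of such faces in every rank. We construct faces of every finite codimension, and codimension one faces that come from no circle action. We give a necessary and sufficient condition for a face to have finite codimension. Finally, we prove that among codimension one faces, Calegari's are exactly those dual to counting quasimorphisms.

## 1. Introduction

Let $F$ be a free group of finite rank $r\ge2$, and let $A$ consist of a basis and its inverses. A *chain* is an element of $B_1^H(F)$: a homologically trivial finite real combination of elements of $F$, modulo $g^n-ng$ and $hgh^{-1}-g$. Let $K$ be the set of homogeneous quasimorphisms of defect $D(\varphi)\le1$, modulo homomorphisms. We use two standard results.

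* **Bavard duality** [Bav; C3, Theorem 2.79]: $2\,\mathrm{scl}(C)=\max_{\varphi\in K}\varphi(C)$.
* **The Rationality Theorem** [C2, C3]: scl is a norm whose unit ball meets every finite-dimensional rational subspace in a rational polytope. Every nonzero rational chain has an extremal surface, and extremal surfaces are $\pi_1$-injective.

For $C\ne0$ put
$$\mathcal E(C)=\{\varphi\in K:\varphi(C)=2\,\mathrm{scl}(C)\}.$$
The *face of $C$* is the face of the unit ball with $C/\mathrm{scl}(C)$ in its relative interior. All faces in this paper are of this form. Its codimension is $1+\dim\mathcal E(C)$. A *facet* is a face of codimension one, and the unique element of $\mathcal E(C)$ is then its *normal*.

An action $\rho:F\to\mathrm{Homeo}^+(S^1)$ lifts to $\mathbb R$, and translation number defines an element $\mathrm{rot}_\rho\in K$.

### Previous results

Let $F=\pi_1(S)$, where $S$ is a compact oriented surface with boundary, and let $\mathrm{rot}_S$ be the rotation quasimorphism of a hyperbolic structure. Theorems A and B of Calegari [C1] say that
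$$\mathcal E(\partial S)=\{\mathrm{rot}_S\}.\tag{1}$$
We call the resulting facets *geometric*. They form finitely many $\mathrm{Aut}(F)$-orbits. Calegari also gave faces of infinite codimension.

Calegari–Louwsma [CL] and Walker [W] found many more chains in the geometric facets and their orbifold analogues, and Walker proved the stability conjecture of [C1]. Marchand [Mar] extended the extremality of the Euler class to the relative Gromov seminorm. Calegari–Walker [CW] constructed extremal counting quasimorphisms for boundaries of random fatgraphs. To my knowledge, the geometric facets were the only known faces of finite codimension, and no converse to (1) was known.

### New results

Call a circle action *Markov* if the circle is partitioned into finitely many half-open arcs $[p,q)$, called *tiles*, labelled by the letters of $A$, such that:

* every letter occurs, and adjacent tiles have different labels;
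* writing $U_x$ for the union of the tiles labelled $x$, we have $x(S^1\setminus U_{x^{-1}})=U_x$ for all $x\in A$.

These are ping-pong actions in the sense of [MMRT]. A Markov action is *cusped* if each endpoint of a tile is the only fixed point of some element of $F$. A finite-area Fuchsian action is a cusped Markov action with one tile per letter, for the basis pairing the sides of an ideal fundamental polygon.

**Theorem 1.** *For every cusped Markov action $\rho$ there is an integral chain $C$ with $\mathcal E(C)=\{\mathrm{rot}_\rho\}$. Thus $\mathrm{rot}_\rho$ is the normal of a facet, and for every chain $C'$,*
$$\mathrm{scl}(RC+C')=\tfrac12\mathrm{rot}_\rho(RC+C')\quad\text{for all large }R.$$
*In each rank $r\ge2$ these facets form infinitely many $\mathrm{Aut}(F)$-orbits.*

Let $\Pi_m$ be the polytope of odd functions $f:\mathbb Z/m\to\mathbb R$ with $|f(i)+f(j)-f(i+j)|\le1$ for all $i,j$. It has dimension $\lfloor (m-1)/2\rfloor$, and is the unit ball of Rolli's defect space of $\mathbb Z/m$ [R].

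**Theorem 2.** *For every $r\ge2$ and $m\ge1$ there is an integral chain $C_m$ with $\mathcal E(C_m)$ affinely isomorphic to $\Pi_m$. In particular, faces of every finite positive codimension exist. Some facet normals are not of the form $\mathrm{rot}_\rho$ for any circle action $\rho$.*

Say that a rational chain $C$ *carries* $g\in F$ if a nonzero power of $g$ is conjugate into $\pi_1(T)$, for some component $T$ of some extremal surface for $C$.

**Theorem 3.** *The face of a nonzero rational chain $C$ has finite codimension if and only if every reduced word is a subword of a cyclically reduced word carried by $C$. For each facet there is an integer $N$ such that its normal takes values in $\frac1N\mathbb Z$ on all integral chains.*

A *counting quasimorphism* is the homogenization of a finite linear combination of functions $\#_w-\#_{w^{-1}}$, where $\#_w$ counts all occurrences of $w$ in a reduced word. A quasimorphism is *continuous* if it comes from a cocycle on $\partial F$ that is continuous on triples of distinct points (see §2).

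**Theorem 4.** *For a facet with normal $\varphi$, the following are equivalent:*

1. *the facet is geometric;*
2. *$\varphi$ is a counting quasimorphism for some basis;*
3. *$\varphi$ is continuous.*

*Moreover, if $\dim\mathcal E(C)<\infty$, every counting quasimorphism in $\mathcal E(C)$ has the form $\mathrm{rot}_S$.*

The main tool is Proposition 3.1, which replaces the construction of immersed surfaces in [C1]. Theorems 1 and 2 do not use (1).

## 2. Preliminaries

### Polyhedral facts

By Bavard duality, the restriction of $K$ to a finite-dimensional rational subspace $V$ is the polar of the rational polytope $V\cap\{2\,\mathrm{scl}\le1\}$. For $C\in V$, the restriction of $\mathcal E(C)$ is the face dual to $C$. This gives the codimension formula above and the following facts.

* Every face is the face of a rational chain.
* If $\mathcal E(C)=\{\varphi\}$, then $\varphi$ is rational on rational chains, and $2\,\mathrm{scl}(RC+C')=\varphi(RC+C')$ for large $R$.
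* If $\dim\mathcal E(C)<\infty$, every vertex $\varphi$ of $\mathcal E(C)$ is a facet normal.

For the last fact, choose $V\ni C$ such that restriction to $V$ is injective on $\mathcal E(C)$. Take $C'$ in the interior of the top-dimensional face in $V$ dual to $\varphi|_V$. Any element of $\mathcal E(C')$ agrees with $\varphi$ on $V$, so it lies in $\mathcal E(C)$ and equals $\varphi$.

### Cocycles

A *cocycle* on an $F$-set $X$ is a bounded, alternating, invariant function $c:X^3\to\mathbb R$ with $\delta c=0$. Write $\|c\|$ for its supremum norm. Its value on a polygon is
$$c[x_1,\dots,x_n]=\sum_{i\in\mathbb Z/n}c(y,x_i,x_{i+1}).$$
This is independent of $y$, and depends additively on the cycle of oriented edges of the polygon. Any three vertices span a triangle in some triangulation. So for $\|c\|\le1$ and $n\ge3$,
$$c[x_1,\dots,x_n]\le n-2,\quad\text{with equality only if } c(x_i,x_j,x_k)=1\text{ for all }i<j<k.\tag{2}$$
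Cancelling edges also gives
$$c[x_0,\dots,x_n]-c[y_0,\dots,y_n]=\sum_{k=1}^n c[x_{k-1},x_k,y_k,y_{k-1}]-c[x_0,x_n,y_n,y_0].\tag{3}$$

A *path to $g$* is a sequence $1=g_0,\dots,g_n=g$ with $g_{k-1}^{-1}g_k\in A\cup\{1\}$. For $x\in X$ put
$$\beta_x(g)=-c[g_0x,\dots,g_nx].$$
This is independent of the path, because the Cayley graph is a tree. It satisfies
$$\beta_x(g)+\beta_x(h)-\beta_x(gh)=c(x,gx,ghx),\tag{4}$$
and (4) determines it up to a homomorphism.

Define $\varphi_c=\frac12\bar\beta_x$, where the bar denotes homogenization. By (3), changing $x$ changes $\beta_x$ by a homomorphism plus a bounded function. So $\varphi_c$ is well defined modulo homomorphisms. Homogenization at most doubles the defect [C3], hence $D(\varphi_c)\le\|c\|$.

For a circle action, the orientation cocycle $o$, with values $0,\pm1$, has $\varphi_o=\mathrm{rot}_\rho$. Indeed, its lift to $\mathbb R$ is the coboundary of $(s,t)\mapsto\lfloor t-s\rfloor+\lceil t-s\rceil$.

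**Lemma 2.1.** *Suppose $h_i$ fixes $p_i\in X$ for $1\le i\le k$, and $w=h_k\cdots h_1$ fixes $s_0\in X$. Put $s_i=h_is_{i-1}$. Then*
$$2\varphi_c(h_1+\dots+h_k-w)=c[s_0,p_1,s_1,p_2,\dots,s_{k-1},p_k].$$

*Proof.* Write $x=s_0$ and $\beta=\beta_x$. If $u$ fixes $p$, then $n\mapsto\beta(u^n)-c(x,u^nx,p)$ is additive, by (4) and the cocycle identity. Hence $\beta(u)=\bar\beta(u)+c(x,ux,p)$.

Put $w_i=h_i\cdots h_1$ and $u_i=w_{i-1}^{-1}h_iw_{i-1}$, so that $u_1\cdots u_i=w_i$. Then
$$\beta(u_i)=\bar\beta(h_i)+c(s_{i-1},s_i,p_i),\qquad \beta(w)=\bar\beta(w).$$
By (4), $\sum_i\beta(u_i)-\beta(w)=c[s_0,\dots,s_{k-1}]$. Combining these identities gives the formula. ∎

The next lemma combines Bavard's argument with the usual averaging over amenable stabilizers. Throughout, "cyclic" includes "trivial".

**Lemma 2.2.** *Let $X$ be a nonempty $F$-set with cyclic stabilizers. Every $\varphi\in K$ equals $\varphi_c$ for a cocycle $c$ on $X$ with $\|c\|\le1$.*

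*Proof.* Let $K'\subset K$ consist of the classes $\frac12\bar\beta$, where $\beta:F\to\mathbb R$ has defect at most $1$. It is convex. It is compact for pointwise convergence, since we can normalize $\beta$ to vanish on the basis and $|\beta(g^n)/n-\bar\beta(g)|\le1/n$. By separation, $K'=K$ will follow if $\max_{K'}\varphi(C)\ge2\,\mathrm{scl}(C)$ for all chains $C=g_1+\dots+g_k$.

Suppose $N\sum g_i^n$ bounds an integral group $2$-chain with $t$ triangles. Glue the triangles along cancelling edges, and attach at most $Nk$ bands to make each remaining edge a separate boundary loop. The resulting surface has $-\chi^-\le(t+3Nk)/2$. By the surface definition of scl,
$$t/N\ge4n\,\mathrm{scl}(C)-3k.$$
This bounds the $\ell^1$ filling norm of $\sum g_i^n$ from below. The Hahn–Banach theorem gives $\beta$ of defect at most $1$ with $\sum\beta(g_i^n)\ge4n\,\mathrm{scl}(C)-3k$. Then $\frac12\bar\beta(C)\ge2\,\mathrm{scl}(C)-2k/n$. So $K'=K$.

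Now write $\varphi=\frac12\bar\beta$. Antisymmetrizing, we may take $\beta$ odd. Then
$$c_0(x,y,z)=\beta(x^{-1}y)+\beta(y^{-1}z)+\beta(z^{-1}x)$$
is the required cocycle when $X=F$.

In general, write each point of $F\sqcup X$ as a coset $x=g_x\langle u\rangle$, with $u$ depending only on the orbit. Let $\mu_{x,n}$ be the average of the Dirac masses at $g_xu,\dots,g_xu^n$. Then $\|g\mu_{x,n}-\mu_{gx,n}\|_1\to0$. Integrate $c_0$ against $\mu_{x,n}\otimes\mu_{y,n}\otimes\mu_{z,n}$ and take an ultralimit in $n$. This gives a cocycle of norm at most $1$ on $F\sqcup X$ extending $c_0$. Its restriction to $X$ has the same class, by independence of the base point. ∎

## 3. Ladders

Let $P$ be an $F$-set with cyclic stabilizers, and let $\mathcal T\subset P^3$ be invariant. Say that $\mathcal T$ *has ladders* if there is a finite set $P_0\subset P$ with the following property. For each $g\in F$ there are a path $g_0,\dots,g_n$ to $g$ and *rungs* $(l_k,r_k)\in(g_kP_0)^2$ such that, for $1\le k\le n$:

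* $l_k=l_{k-1}$, or $(l_{k-1},l_k,r_{k-1})\in\mathcal T$;
* $r_k=r_{k-1}$, or $(l_k,r_k,r_{k-1})\in\mathcal T$.

If $\mathcal T$ is the set of positive triples of a cyclic order, these two conditions hold for any decreasing sequence of nonempty proper arcs $[l_k,r_k)$.

A *test chain* for $\Delta=(p_1,p_2,p_3)$ is a chain
$$C_\Delta=h_1+h_2+h_3-h_3h_2h_1,\qquad h_ip_i=p_i.$$
Every $\varphi\in K$ satisfies $\varphi(C_\Delta)\le2$.

**Proposition 3.1.** *Suppose $\mathcal T$ has ladders. Choose a test chain for each $\Delta\in\mathcal T$, and suppose that*
$$E=\{\varphi\in K:\varphi(C_\Delta)=2\text{ for all }\Delta\in\mathcal T\}$$
*is nonempty. Then:*

*(a) every $\varphi\in E$ equals $\varphi_c$ for a cocycle $c$ on $P$ with $\|c\|\le1$ and $c=1$ on $\mathcal T$;*

*(b) $E$ is finite-dimensional, and $E=\mathcal E(C)$ for a finite sum $C$ of test chains.*

*Proof.* Apply Lemma 2.2 to the disjoint union of $P$ and all the sets $F/\langle w\rangle$. This represents $\varphi\in K$ by a cocycle $c$ of norm at most $1$, on a set where every element of $F$ has a fixed point. If $\varphi(C_\Delta)=2$, the hexagon of Lemma 2.1 has value $4$. So $c(\Delta)=1$ by (2). This proves (a).

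Put $P_1=(A\cup\{1\})P_0$ and $\mathcal T_1=\mathcal T\cap P_1^3$. Both sets are finite, and every triple of $\mathcal T$ used in a ladder is a translate of one in $\mathcal T_1$. Suppose $\|c\|\le1$ and $c=1$ on $\mathcal T_1$.

In a ladder for $g$, let $N_l$ and $N_r$ count the steps at which $l_k$ and $r_k$ change. Adding the triangles of the ladder gives
$$N_l+N_r=c[l_0,\dots,l_n,r_n,\dots,r_0]=c[l_0,\dots,l_n]+c[r_n,\dots,r_0]+c[l_0,l_n,r_n,r_0].$$
The three terms on the right are at most $N_l$, $N_r$ and $2$ respectively. Therefore
$$N_l-2\le c[l_0,\dots,l_n]\le N_l.$$
Fix $p\in P_0$. Identity (3) now yields
$$\Big|\beta_p(g)+N_l+\sum_{k=1}^n c[g_{k-1}p,g_kp,l_k,l_{k-1}]\Big|\le4.\tag{5}$$
Each quadrilateral here is a translate of one in $P_1$. If two such cocycles agree on $P_1^3$, their functions $\beta_p$ therefore differ by at most $8$, and they define the same quasimorphism. So on this convex set of cocycles, the affine map $c\mapsto\varphi_c$ factors through a finite-dimensional space.

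For finite $J$ with $\mathcal T_1\subset J\subset\mathcal T$, define $E_J$ like $E$, using only $\Delta\in J$. We have shown that $E_J$ is finite-dimensional. Choose $J$ to minimize its dimension. A further test chain imposes one affine equation without lowering the dimension, so that equation already holds on $E_J$. Hence $E_J=E$.

Put $C=\sum_{\Delta\in J}C_\Delta$. Then $\varphi(C)\le2|J|$ on $K$, with equality exactly on $E$. Thus $E=\mathcal E(C)$. ∎

## 4. Proof of Theorem 1

**Lemma 4.1.** *Let $\Delta=(p_1,p_2,p_3)$ be a positively oriented triple for a circle action $\rho$. If each $p_i$ is the only fixed point of some element, then $\Delta$ has a test chain with $\mathrm{rot}_\rho(C_\Delta)=2$.*

*Proof.* Choose disjoint closed arcs $V_i=[p_i,p_i+\varepsilon]$, with indices modulo $3$. A high positive or negative power $h_i$ of the given element maps $V_{i-1}$ into the interior of $V_i$. So $h_3h_2h_1$ fixes a point $s_0$ in the interior of $V_3$. The hexagon $(s_0,p_1,s_1,p_2,s_2,p_3)$ of Lemma 2.1 is positively ordered, so $o$ has value $4$ on it. ∎

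### The facet

Let $\rho$ be a cusped Markov action. Let $P_0$ be the set of endpoints of tiles, let $P=FP_0$, and let $\mathcal T$ be the set of positively oriented triples in $P$.

Define $\tau(t)=x^{-1}t$ for $t\in U_x$. Since $\tau(t)\notin U_{x^{-1}}$, the labels of $t,\tau t,\tau^2t,\dots$ form an infinite reduced word. This defines an equivariant map $S^1\to\partial F$, so all stabilizers are cyclic.

Let $g=x_1\cdots x_n$ be reduced, with prefixes $g_k$. Choose a tile $I_n$ not labelled $x_n^{-1}$. By downward induction, $x_kI_k$ lies in a single tile $I_{k-1}$ labelled $x_k$. The arcs $g_kI_k$ decrease and have endpoints in $g_kP_0$. So $\mathcal T$ has ladders.

With the test chains of Lemma 4.1, the set $E$ contains $\mathrm{rot}_\rho$. The only alternating function on $P^3$ equal to $1$ on $\mathcal T$ is $o$. Proposition 3.1 gives an integral chain $C$ with $\mathcal E(C)=E=\{\mathrm{rot}_\rho\}$.

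### Infinitely many orbits

The following actions are variants of the construction in [MMRT, Example 2.5]. Let the basis be $a,b_1,\dots,b_{r-1}$, and fix $m\ge1$. Take tiles $X_i$ labelled $a$ and $Y_i$ labelled $a^{-1}$, for $i\in\mathbb Z/m$, and one tile for each other letter. Arrange them in the cyclic order
$$X_0,\ b_1,\dots,b_{r-1},\ Y_0,\ b_1^{-1},\dots,b_{r-1}^{-1},\ X_1,Y_1,\ \dots,\ X_{m-1},Y_{m-1}.$$
Let $a$ map the arc between $Y_{i-1}$ and $Y_i$ onto $X_{i+1}$, and map $Y_i$ onto the arc between $X_{i+1}$ and $X_{i+2}$. Let $b_j$ map $S^1\setminus U_{b_j^{-1}}$ onto $U_{b_j}$, and map $U_{b_j^{-1}}$ onto $S^1\setminus U_{b_j}$. Take all these maps affine. This defines a Markov action $\rho_m$.

Let $g=xw$ be cyclically reduced, with $x=b_j^{\pm1}$. Then $g$ maps the arc $\overline{U_x}$ affinely onto a proper subarc of itself. Likewise $x^{-1}w^{-1}$ contracts $\overline{U_{x^{-1}}}$. So its conjugate $g^{-1}$ contracts $x\overline{U_{x^{-1}}}$, which is the closure of $S^1\setminus U_x$. Thus $g$ has exactly one fixed point in each of these two closed arcs, which cover the circle. In particular, if $g$ fixes an endpoint of $U_x$, it has no other fixed point.

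The map $\tau$ sends left endpoints of $x$-tiles to right endpoints of $x^{-1}$-tiles, so it permutes $P_0$. On left endpoints it acts by $X_{i+1}\mapsto X_i$ and $Y_i\mapsto Y_{i+1}$. Each family has one exception, whose image is the left endpoint of a $b_j^{\pm1}$-tile.

Every cycle of $\tau$ in $P_0$ therefore contains the left endpoint of a $b_j^{\pm1}$-tile. The word read around the cycle from that point fixes it, and has the form $xw$ above. Hence $\rho_m$ is cusped.

Every element not conjugate to a power of $a$ has a fixed point. The element $a$ has rotation number $1/m$ modulo $\mathbb Z$, because $aX_i\subset X_{i+1}$. Considering the chain $a+b_1-ab_1$, we see that the values of $\mathrm{rot}_{\rho_m}$ on integral chains form a subgroup of order $m$ in $\mathbb R/\mathbb Z$. This order is invariant under $\mathrm{Aut}(F)$, so different $m$ give different orbits of facets. ∎

## 5. Proof of Theorem 2

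We combine a cyclic order with the idea of Rolli's split quasimorphisms [R]. Keep the basis above, write $b=b_1$, and fix $m$.

### The cocycles

Let $\Gamma$ be the tree obtained from the Cayley tree by collapsing each line of $a$-edges to a point. Its edge stabilizers are trivial, so the stabilizers of its ends are cyclic.

A *direction* at a vertex is an outgoing oriented edge $d$, with reverse $\bar d$. The directions at the vertex $\langle a\rangle$ are the pairs $(i,y)$ with $i\in\mathbb Z$ and $y=b_j^{\pm1}$, representing the edge from $a^i$ to $a^iy$. Call $i$ the *position* and $i\bmod m$ the *class*.

Order each class linearly. First come the directions $(i,b_j)$, by increasing $i$. Then come the directions $(i,b_j^{-1})$, by decreasing $i$. Break ties by $j$. Transport this structure to all vertices by the action of $F$. Each direction $d$ has an immediate successor $d^+$, and $d\mapsto d^+$ is a bijection.

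The union of one or two classes is cyclically ordered by writing one class after the other. Call a triple of directions *positive* if it meets at most two classes and is positive in this cyclic order.

For $f\in\Pi_m$ and directions $d,d'$ in positions $i,i'$, define
$$\omega_f(d,d')=\begin{cases}f(i'-i)&\text{if the classes differ},\\ 1,\ 0,\ -1&\text{if the classes agree and } d<d',\ d=d',\ d>d'\text{ respectively}.\end{cases}$$
This function is antisymmetric. Its coboundary equals $1$ on positive triples. On three distinct classes the coboundary has the form $f(i)+f(j)-f(i+j)$.

For an end or edge midpoint $x$ of $\Gamma$, let $d_v(x)$ be the direction from $v$ toward $x$. Put
$$c_f(x,y,z)=\sum_v\delta\omega_f\big(d_v(x),d_v(y),d_v(z)\big).$$
Only the centre of the tripod can contribute, so $c_f$ is a cocycle with $\|c_f\|\le1$. Put $\varphi_f=\varphi_{c_f}$.

For a midpoint $x$, the function $g\mapsto\sum_v\omega_f(d_v(x),d_v(gx))$ satisfies (4). Homogenizing gives a representative with
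$$\varphi_f(a)=0,\qquad\varphi_f(b)=-\tfrac12,\qquad\varphi_f(ba^n)=\tfrac12f(n)\quad(n\not\equiv0\bmod m).\tag{6}$$
So the affine map $f\mapsto\varphi_f$ is injective, even modulo homomorphisms.

### The triples and their test chains

Call a triple of ends *positive* if its three directions at the centre form a positive triple. Let $\lambda(d)$ be the end of the ray given by $d_0=d$ and $d_{k+1}=(\bar d_k)^+$. Let $P$ be the set of all $\lambda(d)$, and let $\mathcal T$ be the set of positive triples in $P$. Write $H_d$ for the half-tree into which $d$ points. Then

$(*)$ if $z\ne\lambda(d)$ is an end of $H_d$ and $y$ is an end outside $H_d$, the triple $(y,\lambda(d),z)$ is positive.

Indeed, the directions at its centre have the form $(e,e^+,e')$.

The map $d\mapsto(\bar d)^+$ is an equivariant bijection of a set with finitely many orbits. So each $\lambda(d)$ is the attracting end of a hyperbolic element. The repelling end of that element is not in $P$, because the turns toward it go from $e^+$ to $e$, and $e\ne e^{++}$.

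Let $(p_1,p_2,p_3)\in\mathcal T$. Write $p_i=\lambda(e_i)$, with $e_i$ so far out that the half-trees $H_{e_i}$ are disjoint and avoid the three repelling ends. A high power $h_i$ of the element attracting to $p_i$ maps $H_{e_{i-1}}$ into $H_{e_i}$, with image avoiding $p_i$.

So $h_3h_2h_1$ has an attracting end $s_0\ne p_3$ in $H_{e_3}$, and $s_i\ne p_i$ is an end of $H_{e_i}$ for $i=1,2$. By $(*)$, the hexagon of Lemma 2.1 has value
$$c_f(p_1,p_2,p_3)+c_f(p_1,s_1,p_2)+c_f(p_2,s_2,p_3)+c_f(p_3,s_0,p_1)=4.$$
With these test chains, every $\varphi_f$ belongs to $E$.

### Ladders

Consider one passage of a reduced path through a vertex of $\Gamma$. After translation, it enters through a direction $d$ in position $0$, reads $a^n$, and leaves through a direction $d'\ne d$ in position $n$. At the two ends of the path, choose the missing directions arbitrarily.

Let $Z$ be the cyclically ordered union of the classes of $d$ and $d'$. The arc $J_i=[(i,b),(i,b^{-1}))$ consists of the directions of class $i$ in positions greater than $i$, together with some in position $i$. Form a decreasing sequence of arcs of $Z$ as follows.

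1. Start with $[d^+,d)=Z\setminus\{d\}$.
2. If $n>0$, continue with the $J_i$ for $0<i<n$ and $i\equiv n \bmod m$, by increasing $i$.
3. If $n<0$, continue with the $Z\setminus J_i$ for $n<i<0$ and $i\equiv0 \bmod m$, by decreasing $i$.
4. Finish with $[d',d'^+)=\{d'\}$.

To an arc $[u,v)$ assign the rung $(\lambda(u),\lambda(v))$. Change to the next rung when the path reaches the corresponding position, pausing if necessary. The endpoints of the current arc stay within $2m$ positions of the path.

At the next vertex the entering direction is $e=\overline{d'}$, and
$$(\lambda(e^+),\lambda(e))=(\lambda(d'),\lambda(d'^+)).$$
So the sequences of rungs fit together. Thus $\mathcal T$ has ladders, with $P_0=\{\lambda(i,y):|i|\le2m\}$.

### Identification of $E$

Let $c$ be a cocycle on $P$ with $\|c\|\le1$ and $c=1$ on $\mathcal T$. Its only undetermined values are on triples $(p,q,s)$ whose directions at the centre lie in three distinct classes.

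By the cocycle identity, $c(p,q,s)=c(p',q,s)$ whenever $c(p',p,q)=c(p',p,s)$. By $(*)$, this lets us replace $p$ by $\lambda(d)$, where $d$ is its direction at the centre. By the definition of positivity, it then lets us replace $d$ by any direction in the same class.

So these values depend only on the classes, and define a translation-invariant alternating cocycle $\bar c$ on $\mathbb Z/m$. The function $f(j)=\frac1m\sum_k\bar c(k,0,j)$ is odd and satisfies
$$f(i)+f(j)-f(i+j)=\bar c(0,i,i+j).$$
Hence $f\in\Pi_m$ and $c=c_f$ on $P$. Proposition 3.1 now gives an integral chain $C_m$ with
$$\mathcal E(C_m)=\{\varphi_f:f\in\Pi_m\}\cong\Pi_m.$$

### A facet that comes from no circle action

The polytope $\Pi_6$ is defined by
$$|2f(1)-f(2)|\le1,\qquad|3f(2)|\le1,\qquad|f(1)+f(2)|\le1.$$
It has a vertex with $f(1)=\frac13$, $f(2)=-\frac13$ and $f(3)=0$. By §2, $\varphi_f$ is a facet normal. Suppose that it equals $\mathrm{rot}_\rho$, and fix a lift of $\rho$.

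Let $g=ba^n$ with $n\in\{1,2,3\}$. At a vertex of its axis, the directions $d,d'$ toward its repelling and attracting ends $g^-,g^+$ lie in different classes. So $(d,d^+,d')$ is positive. Let $k\ne1$ fix the terminal vertex of $d^+$, and put $h=kgk^{-1}$. Then
$$c_f(g^-,h^+,g^+)=c_f(h^-,g^+,h^+)=1.$$
As $N\to\infty$, the attracting end $s_0$ of $h^Ng^N$ tends to $h^+$, and $g^Ns_0$ tends to $g^+$. The cocycle $c_f$ is locally constant on distinct triples. So for large $N$, Lemma 2.1 gives
$$2\varphi_f(g^N+h^N-h^Ng^N)=c_f[h^+,g^-,g^+,h^-]=-2.$$
That is, $\mathrm{rot}_\rho(h^Ng^N)=2N\,\mathrm{rot}_\rho(g)+1$.

If $\mathrm{rot}_\rho(g)\notin\mathbb Z$, choose a large $N$ with $N\,\mathrm{rot}_\rho(g)\in[j+\frac12,j+1)$ for some integer $j$. The lifts of $g^N$ and $h^N$ then have displacement less than $j+1$ everywhere. By compactness, $\mathrm{rot}_\rho(h^Ng^N)<2j+2$, a contradiction.

So $ba$, $ba^2$ and $ba^3$ have integer translation numbers. But by (6), $\varphi_f$ takes the value $\frac12$ on the chain $(ba)-2(ba^2)+(ba^3)$. This contradiction completes the proof. ∎

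## 6. Proof of Theorem 3

Let $T_j$ be the components of an extremal surface for $C$, and let $\varphi\in\mathcal E(C)$. The inequalities $\varphi(\partial T_j)\le-\chi(T_j)$ sum to an equality, so each is an equality. By (1),
$$\varphi|_{\pi_1(T_j)}=\mathrm{rot}_{T_j}\quad\text{modulo homomorphisms}.\tag{7}$$

Call two nontrivial elements *independent* if they have no conjugate nonzero powers.

**Lemma 6.1.** *Let $C$ be rational with $\dim\mathcal E(C)<\infty$. In every infinite set $W$ of pairwise independent elements, some element has a nonzero power represented by a nonperipheral curve in an extremal surface for $C$.*

*Proof.* Discard the finitely many elements of $W$ that are not independent of the terms of $C$. The chains supported on $W$ form an infinite-dimensional space. So there is a nonzero such chain $C'$ on which all elements of $\mathcal E(C)$ agree.

In a finite-dimensional rational subspace containing $C$ and $C'$, this condition defines the linear span of the face of $C$, which is rational. We may therefore take $C'$ integral. For a large integer $R$, both $RC+C'$ and $RC-C'$ lie in the cone on this face, so
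$$\mathrm{scl}(RC+C')+\mathrm{scl}(RC-C')=2R\,\mathrm{scl}(C).$$

Take extremal surfaces for these two chains. After passing to finite covers and disjoint copies, they have the same degree, and their boundary components over $C'$ and $-C'$ can be glued in pairs. This is the covering argument in the proof of [C1, Lemma 3.3].

By the displayed equality, the glued surface is extremal for $C$. The gluing curves represent powers of elements of $W$. They are nonperipheral by independence. ∎

Every reduced word is a subword of infinitely many pairwise independent cyclically reduced words. So Lemma 6.1 proves that the condition in Theorem 3 is necessary.

### Sufficiency

Assume the condition. Let $P$ be the set of axes, in the Cayley tree, of the conjugates of the terms of $C$. Let $P_0$ be the finite set of those axes passing through $1$.

Map each component $T$ of each extremal surface to the rose, so that the boundary is immersed and the map is transverse to the midpoints of edges. A lift of this map sends the boundary lines of the universal cover $\widetilde T$ to elements of $P$. These lines are cyclically ordered, as the cusps of a finite-area hyperbolic structure on the interior of $T$. Orient this circle so that its rotation quasimorphism is $\mathrm{rot}_T$.

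Let $\mathcal T$ consist of the images of positive triples of boundary lines, over all $T$ and all lifts. By Lemma 4.1 and (7), there are test chains for which $\mathcal E(C)\subset E$. By Proposition 3.1, it remains to construct ladders.

Let $g_0,\dots,g_n$ be the geodesic path to $g$. By hypothesis, for some $T$ and some lift, this path runs forward along the axis of an element $h\in\pi_1(T)$. Let $e_k$ be the edge of this axis starting at $g_k$. The preimage in $\widetilde T$ of its midpoint consists of compact arcs and circles, since $T$ is $\pi_1$-injective.

Choose an $h$-invariant path $\gamma$ in $\widetilde T$, transverse to these preimages. Its image crosses the midpoint of $e_0$ an odd number of times. So some arc $\alpha_0$ over that midpoint separates the two ends of $\gamma$.

Suppose $\alpha_{k-1}$ has been chosen. After its last crossing of $\alpha_{k-1}$, the image of $\gamma$ crosses the midpoint of $e_k$ an odd number of times. So some component $\alpha_k$ over that midpoint separates $\alpha_{k-1}$ from the forward end of $\gamma$. It is an arc, since a circle bounds a disc in the interior of $\widetilde T$.

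The forward sides of the $\alpha_k$ decrease. The endpoints of $\alpha_k$ lie on two distinct boundary lines, because a boundary line crosses $e_k$ at most once. These pairs of lines bound decreasing arcs in the cyclic order. Their images contain $e_k$, so they lie in $g_kP_0$. They form a ladder along the geodesic path to $g$, which proves sufficiency.

### Denominators

Let $\mathcal E(C)=\{\varphi\}$ with $C$ rational. By necessity, the construction just given applies. Write $\varphi=\varphi_c$ as in Proposition 3.1(a). Let $G\subset\mathbb R$ be the group generated by $1$ and the finitely many values of $c$ on $P_1^3$. Put $M=|P_0|^2$.

For cyclically reduced $g$, consider the ladder for $g^M$. Among its rungs at $1,g,\dots,g^M$ there are two, at $g^i$ and $g^{i+j}$, that differ by translation by $g^j$, where $1\le j\le M$. Repeating the part between them gives ladders for all positive powers of $g^j$. By (5), $j\bar\beta_p(g)\in G$.

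So the values of $\varphi$ on integral chains lie in the finitely generated group $\frac1{2\cdot M!}G$. They are rational by §2, and hence have bounded denominators. ∎

## 7. Proof of Theorem 4

For cocycles on $\partial F$, the words "continuous" and "locally constant" refer to triples of distinct points. Parts (a) and (b) below are in the spirit of the boundary theory of Burger–Monod [BM]. We prove them directly.

**Lemma 7.1.** *Let $c$ be a continuous cocycle on $\partial F$.*

*(a) If $\varphi_c=0$, then $c=0$.*

*(b) $\|c\|\le D(\varphi_c)$.*

*(c) If $\varphi_c$ takes values in $\frac1N\mathbb Z$ on integral chains, then $c$ is locally constant.*

*Proof.* If $g,h$ have four distinct fixed points, Lemma 2.1 gives, as in §5,
$$\lim_{n\to\infty}2\varphi_c(g^n+h^n-h^ng^n)=c[h^+,g^-,g^+,h^-].$$
Such quadruples are dense. So for all distinct $x,y,z,w$, the number
$$c[x,y,z,w]=c(x,y,z)-c(x,w,z)$$
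is a limit of numbers of the form $2\varphi_c(u+v-vu)$.

In case (c) these differences lie in $\frac2N\mathbb Z$, so continuity implies local constancy. In case (a), replacing one entry of a triple by a fourth point does not change $c$. Three such replacements transpose two entries, so $c=0$.

For (b), fix distinct $x,y,z$. Choose $k$ with both $kx$ and $k^{-1}x$ near $z$, for example a high power of an element with both fixed points near $z$. Then
$$c[x,y,kx,ky]=c(x,y,kx)+c(x,y,k^{-1}x)$$
is close to $2c(x,y,z)$, and has absolute value at most $2D(\varphi_c)$. ∎

**Proposition 7.2.** *Suppose $\dim\mathcal E(C)<\infty$ and $\varphi_c\in\mathcal E(C)$, where $c$ is a locally constant cocycle on $\partial F$. Then $\varphi_c=\mathrm{rot}_S$ for some realization $F=\pi_1(S)$.*

*Proof.* We may take $C$ rational. By Lemma 7.1, $\|c\|\le1$. By cocompactness there is $L\ge1$ such that $c(x,y,z)$ depends only on the first $L$ edges of the three legs of the tripod.

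For $p\in\partial F$, write $u\le_pv$ if $u=v$ or $c(p,u,v)=1$. By (2) and continuity, this is a closed partial order on $\partial F\setminus\{p\}$.

Call a pair $(x,y)$ of distinct points a *gap* if no $z$ satisfies $c(x,z,y)=1$. Whether such a $z$ branches off at a given vertex of the geodesic from $x$ to $y$ depends only on the subword of length $2L$ centred there. So the words read along gaps are the bi-infinite paths in a finite directed graph $\mathcal G$. Its vertices are the permitted words of length $2L$, and its edges record overlaps of length $2L-1$.

**Step 1: $\mathcal G$ has finitely many periodic paths.** Otherwise Lemma 6.1 gives a nonperipheral element $g\in H=\pi_1(T)$, with $T$ a component of an extremal surface, such that $(g^-,g^+)$ is a gap.

Realize $\partial H$ as the limit set of a hyperbolic structure on $T$ with geodesic boundary. By (7) and Lemma 7.1(a) applied to $H$, the restriction of $c$ to $\partial H$ is the orientation cocycle. Since $g$ is nonperipheral, there are limit points on both sides of its axis. This contradicts the gap property.

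It follows that each strongly connected component of $\mathcal G$ containing a cycle is a single cycle. Every bi-infinite path is therefore eventually periodic in both directions.

**Step 2: every gap $(p,q)$ is periodic, and $c(p,q,z)=1$ for all $z\ne p,q$.** Call a cycle of $\mathcal G$ *terminal* if no other cycle can be reached from it. Let $(p,q)$ be an axis corresponding to a terminal cycle, and let $z\ne p,q$.

Suppose $u\le_pz$ and $u$ leaves this axis at least $L$ edges before $z$ does. Then $c(p,u,q)=c(p,u,z)=1$, which is impossible. So $\{u:u\le_pz\}$ stays away from $p$, and is compact.

By Zorn's lemma this set contains a minimal element $u$. Then $(p,u)$ is a gap. Its path begins in the terminal cycle and must end in a cycle, so it never leaves the terminal cycle. Thus $u=q$, which gives $c(p,q,z)=1$.

If another cycle led to this terminal cycle, there would be a gap $(x,q)$ with $x\ne p$. But $c(x,p,q)=c(p,q,x)=1$. Since every cycle leads to a terminal one, all cycles are terminal. This proves Step 2.

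**Step 3: $c$ is a cyclic order on $\partial F$.** Not every pair is a gap, so $c$ takes the value $1$. Let $\Lambda$ be a maximal set of at least three points on whose distinct triples $c=\pm1$. Then $c$ is a cyclic order on $\Lambda$, and $\Lambda$ is closed by continuity.

If $v$ immediately follows $u$ in $\Lambda$, then $(u,v)$ is a gap. Indeed, suppose $c(u,t,v)=1$. For any positively ordered $v=x_1,\dots,x_k=u$ in $\Lambda$, we get $c[x_1,\dots,x_k,t]=k-1$. By (2), we could then add $t$ to $\Lambda$.

Suppose there is a point $z\notin\Lambda$. For distinct $u,v\in\Lambda$ put $\mu(u,v)=1-c(z,u,v)\ge0$. For every positive triple $(p,q,s)$ in $\Lambda$, the cocycle identity gives
$$\mu(p,s)=\mu(p,q)+\mu(q,s).$$
So $\mu(p,\cdot)$ is nondecreasing and locally constant on the compact order interval $[q,s]\subset\Lambda\setminus\{p\}$.

If it were not constant there, its lowest level set would have a largest element $u$, and the rest of the interval would have a smallest element $v$. Then $v$ immediately follows $u$, and $\mu(u,v)>0$. This contradicts Step 2.

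Hence $\mu(q,s)=0$. Rotating the triple gives $\mu(p,q)=\mu(s,p)=0$ as well. Therefore
$$c(p,q,s)=c(z,p,q)+c(z,q,s)+c(z,s,p)=3,$$
which is absurd. So $\Lambda=\partial F$.

**Step 4: the order is Fuchsian.** Open arcs of the cyclic order are open in $\partial F$. By compactness, the order topology is the usual Cantor set topology. Identifying the two points of each gap therefore produces a circle, on which $F$ acts preserving orientation.

This action is a continuous equivariant quotient of the action on $\partial F$, so it is a minimal convergence action. Its kernel is finite, hence trivial.

The convergence group theorem [T, G, CJ] says that a discrete convergence group of orientation-preserving circle homeomorphisms is conjugate to a Fuchsian group. Ours is torsion-free and finitely generated, and its limit set is the whole circle. So it uniformizes the interior of a compact surface $S$ with $\pi_1(S)=F$.

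On the orbit of a point belonging to no gap, $c$ agrees with the orientation cocycle of this circle. Thus $\varphi_c=\mathrm{rot}_S$. ∎

*Proof of Theorem 4.* Suppose $\varphi=\mathrm{rot}_S$, and choose a basis given by a one-vertex spine of $S$. The orientation of a triple of ends is the cyclic order of its directions at the centre. This cyclic order on $A$ is the coboundary of the sign function of a compatible linear order. Summing this function over the turns of a word, as in §5, expresses $\varphi$ by counting subwords of length two. So condition 1 implies condition 2.

The coboundary of a finite combination of functions $\#_w-\#_{w^{-1}}$ depends only on a bounded neighbourhood of the centre of a tripod. It therefore extends to a cocycle on $F\cup\partial F$ that is locally constant on $\partial F$. So condition 2 implies condition 3. Together with Proposition 7.2, this also proves the last assertion of the theorem.

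Finally, a continuous cocycle representing a facet normal is locally constant, by Theorem 3 and Lemma 7.1(c). Proposition 7.2 then shows that the facet is geometric. ∎

We have not given an explicit list of all facets, and we leave open whether the facets cover the unit sphere.

## References

[Bav] C. Bavard, *Longueur stable des commutateurs*, Enseign. Math. 37 (1991), 109–150.

[BM] M. Burger and N. Monod, *Continuous bounded cohomology and applications to rigidity theory*, Geom. Funct. Anal. 12 (2002), 219–280.

[C1] D. Calegari, *Faces of the scl norm ball*, Geom. Topol. 13 (2009), 1313–1336.

[C2] D. Calegari, *Stable commutator length is rational in free groups*, J. Amer. Math. Soc. 22 (2009), 941–961.

[C3] D. Calegari, *scl*, MSJ Memoirs 20, 2009.

[CJ] A. Casson and D. Jungreis, *Convergence groups and Seifert fibered 3-manifolds*, Invent. Math. 118 (1994), 441–456.

[CL] D. Calegari and J. Louwsma, *Immersed surfaces in the modular orbifold*, arXiv:1003.1532.

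[CW] D. Calegari and A. Walker, *Isometric endomorphisms of free groups*, arXiv:1101.4055.

[G] D. Gabai, *Convergence groups are Fuchsian groups*, Ann. of Math. 136 (1992), 447–510.

[Mar] A. Marchand, *Bavard duality for the relative Gromov seminorm*, arXiv:2305.02149.

[MMRT] D. Malicet, K. Mann, C. Rivas and M. Triestino, *Ping-pong configurations and circular orders on free groups*, arXiv:1709.02348.

[R] P. Rolli, *Split quasicocycles*, arXiv:1305.0095.

[T] P. Tukia, *Homeomorphic conjugates of Fuchsian groups*, J. Reine Angew. Math. 391 (1988), 1–54.

[W] A. Walker, *Stable immersions in orbifolds*, arXiv:1312.2862.
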